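# A short proof of efficiency for Gaussian mixtures with Ising labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependence among the labels of a Gaussian mixture can make its mean easier to estimate. For labels from a mean-field Ising model, Lee, Mukherjee and Mukherjee found a phase transition: the estimator that ignores dependence is efficient up to the critical temperature, and a variational estimator is efficient beyond it. We give a short, self-contained proof of their theorems. We estimate the score under the joint law of labels and observations, where its error is essentially a conditionally centered sum. This removes the need for any fluctuation theory of random field Ising models. The proof also extends the critical and low temperature efficiency results from the complete graph to general mean-field graphs.

## 1. Introduction

In a latent variable model with dependent labels, the likelihood is a sum over exponentially many configurations. A natural way to study efficiency is to fix the data and analyze the posterior law of the labels. For Ising labels this posterior is a random field Ising model, whose fluctuations are delicate. Lee, Mukherjee and Mukherjee [15] developed an efficiency theory along this route. Here we obtain that theory from the conditional law of a single site.

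### 1.1. Problem formulation and challenges

Let $Z=(Z_1,\dots,Z_n)$ have law $Q$ on $\{-1,1\}^n$. We observe $X=(X_1,\dots,X_n)$, where
$$
X_i\mid Z\ \overset{\rm ind}{\sim}\ N_d(\theta Z_i,\mathrm I_d).
$$
The dimension $d$ and the true parameter $\theta_0\ne0$ are fixed. Whatever $Q$ is,
$$
Y_i:=Z_iX_i\ \text{ are i.i.d. } N_d(\theta,\mathrm I_d)\text{ and independent of }Z. \tag{1.1}
$$
Let $p_\theta$ be the density of $X$. Differentiating the finite sum that defines it gives the normalized score
$$
S_n(\theta):=\frac{\nabla_\theta\log p_\theta(X)}{\sqrt n}=\frac1{\sqrt n}\sum_i\big(X_i\,E_\theta[Z_i\mid X]-\theta\big).
$$
The main difficulty is to approximate $S_n$ by an explicit statistic, with error $o_p(1)$.

### 1.2. Summary of results

We prove the universal limit theorem and the efficiency theorems of [15] (Theorems 2.2, 2.4, 2.8, 2.9 and Corollaries 2.5, 2.10 there). Three observations shorten the argument.

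- The estimator that ignores dependence is a function of the $Y_i$. Its analysis is therefore an i.i.d. problem for every $Q$.
- The function $x\tanh(\beta u+\theta^\top x)-x\tanh(\theta^\top x)$ has mean exactly zero at a site with local field $u$. Deleting one spin then bounds the error in the score. At low temperature, a linear correction makes the same cancellation hold to first order.
- Local likelihood ratios are bounded in $L^2$, because the complete data form a Gaussian shift model. A quadratic expansion therefore forces the score to be asymptotically normal with the right variance. We need no central limit theorem for the labels and no variance computation.

The table compares the hypotheses under which efficiency is proved. The coupling matrix $A$ and inverse temperature $\beta$ are defined in Section 2.2.

| Regime | In [15] | Here |
|---|---|---|
| $\beta<1$ | $\max_i\sum_jA_{ij}^2=o((n\log n)^{-1/2})$ | $\sum_{i,j}A_{ij}^2=o(n)$ |
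| $\beta=1$ | complete graph | $\sum_{i,j}A_{ij}^2=o(n)$ |
| $\beta>1$ | complete graph | $\sum_{i,j}A_{ij}^2=o(\sqrt n)$, nearly regular, spectral gap |

### 1.3. Notations

We write $P_\theta,E_\theta$ for the joint law of $(Z,X)$ and its expectation. Stochastic limits are under $P_{\theta_0}$ unless stated otherwise. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_\infty$ is the largest absolute row sum. A bar denotes an average over $i$, $\mathbf 1$ is the all-ones vector, and $\operatorname{sign}0=1$. Constants, including those hidden in $\lesssim$, depend only on $\beta,d,\theta_0$ and on the radius $\kappa$ in
$$
\mathcal B_n:=\{\theta:\|\theta-\theta_0\|\le\kappa/\sqrt n\},
$$
where $\kappa$ is arbitrary but fixed. We take $n$ large throughout. Finally, $K_i:=1+\|X_i\|$. By (1.1), the $K_i$ are i.i.d., have all moments, and are independent of $Z$.

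## 2. Main results

Put $\theta_n=\theta_0+h/\sqrt n$. The model is *locally asymptotically normal* (LAN), with central sequence $\Delta_n$ and information $J$, if for every $h\in\mathbb R^d$
$$
\log\frac{p_{\theta_n}(X)}{p_{\theta_0}(X)}=h^\top\Delta_n-\tfrac12h^\top Jh+o_p(1),\qquad \Delta_n\xrightarrow{d}N_d(0,J).
$$
We then call $\hat\theta$ *efficient* if $\sqrt n(\hat\theta-\theta_n)\xrightarrow{d}N_d(0,J^{-1})$ under $P_{\theta_n}$ for every $h$. Such an estimator is regular, and it is optimal among regular estimators by the convolution theorem [10].

### 2.1. Universal $\sqrt n$-consistent estimation

Let $\hat\theta^{\rm iid}$ minimize
$$
N_n(\theta):=\frac{\|\theta\|^2}2-\frac1n\sum_i\log\cosh(\theta^\top X_i).
$$
Our estimators are defined up to sign, and we state results for the representative with $\theta_0^\top\hat\theta\ge0$. Set
$$
\Delta_n:=\frac1{\sqrt n}\sum_i\big(X_i\tanh(\theta_0^\top X_i)-\theta_0\big),\qquad I_0:=\mathrm I_d-E_{\theta_0}\big[Y_1Y_1^\top\operatorname{sech}^2(\theta_0^\top Y_1)\big].
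$$

**Theorem 2.1.** *We have $I_0\succ0$. For arbitrary label distributions,*
$$
\sqrt n(\hat\theta^{\rm iid}-\theta_0)=I_0^{-1}\Delta_n+o_p(1)\xrightarrow{d}N_d(0,I_0^{-1}).
$$

**Remark 2.1.** In [15] the sign is chosen by restricting to a fixed half-space. If $\theta_0$ is interior to it, the two conventions agree with probability tending to one. On its boundary, results about estimators must be read up to sign, since the half-space representative is near $-\theta_0$ with limiting probability $1/2$.

### 2.2. Efficient estimation under Ising model dependence

#### 2.2.1. Hidden Ising models

Let $A=A_n$ be a symmetric matrix with zero diagonal and $\|A\|_\infty\to1$. For a known $\beta\ge0$, take
$$
Q(z)=\mathcal Z^{-1}\exp\big(\tfrac\beta2z^\top Az\big).
$$
The Curie–Weiss model has $A_{ij}=1/n$ for $i\ne j$. Let $m$ be the largest root of $m=\tanh(\beta m)$, so $m=0$ exactly when $\beta\le1$.

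Define the local fields $V:=AZ$, which lie in $[-2,2]^n$, and put
$$
T_i:=\tanh(\beta V_i),\qquad \tau_\theta(x,u):=\tanh(\beta u+\theta^\top x).
$$
Let $E_{u,\theta}$ denote expectation for a single pair $(Z_0,X_0)$, where $Z_0\in\{-1,1\}$ has mean $\tanh(\beta u)$ and $X_0\mid Z_0\sim N_d(\theta Z_0,\mathrm I_d)$. Bayes' rule gives $E_{u,\theta}[Z_0\mid X_0]=\tau_\theta(X_0,u)$.

Let $\mathcal F_i$ be generated by the pairs $(Z_j,X_j)$ with $j\ne i$. Given $\mathcal F_i$, the pair $(Z_i,X_i)$ has the above law with $u=V_i$. Hence
$$
E[Z_i\mid\mathcal F_i]=T_i,\qquad E_\theta[Z_i\mid X]=E_\theta[\tau_\theta(X_i,V_i)\mid X]. \tag{2.1}
$$
The second identity is all we use about the structure of the posterior.

#### 2.2.2. High and critical temperature: $\beta\le1$

**Theorem 2.2.** *Suppose $\beta\le1$ and $\|A\|_F^2=o(n)$. Then the model is LAN with central sequence $\Delta_n$ and information $I_0$, and $\hat\theta^{\rm iid}$ is efficient.*

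For the normalized adjacency matrix of a regular graph, the hypothesis says only that the degree diverges. The case $\beta=1$ confirms the prediction in [15, Remark 2.2].

#### 2.2.3. Low temperature: $\beta>1$

**Assumption 2.1.** With $r:=A\mathbf 1-\mathbf 1$, and $\lambda_2$ denoting the second largest eigenvalue,
$$
\|A\|_F^2+\|r\|^2+|\mathbf 1^\top r|=o(\sqrt n),\qquad\limsup_{n\to\infty}\lambda_2(A)<1.
$$

This is implied by Assumptions 2.1 and 2.2 of [15], and it holds for the Curie–Weiss model. As in [15], let $(\hat U,\hat\theta^{\rm MF})$ minimize
$$
M_n(u,\theta):=\frac{\beta u^2+\|\theta\|^2}2-\frac1n\sum_i\log\cosh(\beta u+\theta^\top X_i),
$$
and let $U_n$ minimize $M_n(\cdot,\theta_0)$. We may minimize over all real $u$, because the first order condition forces $|u|<1$. Define
$$
\tilde\Delta_n:=\frac1{\sqrt n}\sum_i\big(X_i\tau_{\theta_0}(X_i,U_n)-\theta_0\big).
$$
With $W:=(\beta,X_0^\top)^\top$, also define
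$$
\Gamma=\begin{pmatrix}\gamma_{11}&\gamma_{12}^\top\\ \gamma_{12}&\gamma_{22}\end{pmatrix}:=\operatorname{diag}(\beta,\mathrm I_d)-E_{m,\theta_0}\big[WW^\top\operatorname{sech}^2(\beta m+\theta_0^\top X_0)\big],
$$
and let $I_\beta:=\gamma_{22}-\gamma_{12}\gamma_{12}^\top/\gamma_{11}$.

**Theorem 2.3.** *Suppose $\beta>1$ and Assumption 2.1 holds.*

*(a) We have $\Gamma\succ0$ and $I_\beta\succ I_0$.*

*(b) (Upper bound.) $\sqrt n(\hat\theta^{\rm MF}-\theta_0)=I_\beta^{-1}\tilde\Delta_n+o_p(1)\xrightarrow{d}N_d(0,I_\beta^{-1})$.*

*(c) (Lower bound.) The model is LAN with central sequence $\tilde\Delta_n$ and information $I_\beta$, and $\hat\theta^{\rm MF}$ is efficient.*

*(d) For Curie–Weiss labels, $\sum_iX_iE_{\theta_0}[Z_i\mid X]=\sum_iX_i\tau_{\theta_0}(X_i,U_n)+O_p(1)$.*

Part (d) is not needed for efficiency. We include it because it is part of [15, Theorem 2.9].

## 3. Discussion

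### 3.1. Connections with literature

*The original proof.* The problem, both estimators and both information matrices come from [15], which contains the only earlier proof we know. At high temperature, that proof uses moment bounds for random field Ising models [14] and concentration of quadratic forms [9]. At low temperature, it uses the central limit theorem of [6], a Laplace approximation of the posterior, an expansion of the posterior covariance, and a calculation with Stein's lemma to match two variances. None of these is used here.

We retain three elementary devices from [15]: integrating the score along a segment, identifying population minimizers by Kullback–Leibler divergence, and, in part (d), solving a linearized equation for the posterior magnetization. We neither need nor reprove their intermediate Lemma 2.3, which approximates the score uniformly over all $\theta$.

*Likelihood theory.* Comparing observed and complete data is classical; see Louis [16] and Le Cam and Yang [12]. It is also classical that a quadratic expansion with constant Hessian, together with contiguity, forces normality [13, 8].

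*Ising models.* Lemma 4.1 is the familiar second moment argument for conditionally centered sums; see [4, 2, 3] and the recent limit theory in [5]. Estimates like Lemma A.1 were obtained by Deb and Mukherjee [6] through comparison with the Curie–Weiss model. We prove what we need directly, by revealing a random set of spins. This idea is related to correlation rounding [11] and to the entropy methods of [1, 7].

### 3.2. Future research directions

At low temperature we discard a term of order $\sum_i(|V_i|-m)^2$. It need not be negligible when the degree is of order $\sqrt n$, where the magnetization can have a bias of order $n^{-1/2}$ [6]. It would be interesting to correct the estimator for this term. Joint efficiency for $(\beta,\theta)$ is also not addressed here.

### 3.3. Proof organization

Section 4 proves two general lemmas and Theorems 2.1 and 2.2. The Appendix proves Theorem 2.3 using the same two lemmas.

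## 4. Proof of results in Sections 2.1 and 2.2.2

The first lemma holds at every temperature.

**Lemma 4.1 (Conditional centering).**

*(a) For $i\ne j$, $|E\,T_i(Z_j-T_j)|\le\beta|A_{ij}|$. For $a\in\mathbb R^n$, $E(a^\top(Z-T))^2\lesssim\|a\|^2$. In particular, $E\|A(Z-T)\|^2\lesssim\|A\|_F^2$.*

*(b) Let $\theta\in\mathcal B_n$. Suppose $g:\mathbb R^d\times[-2,2]\to\mathbb R^d$ satisfies, for all $x,u,v$,*
$$
E_{u,\theta}\,g(X_0,u)=0,\qquad g(x,\pm m)=0,\qquad\|g(x,u)-g(x,v)\|\lesssim(1+\|x\|)|u-v|.
$$
*Then $E_\theta\|\sum_ig(X_i,V_i)\|^2\lesssim\big(n\sum_iE(|V_i|-m)^2\big)^{1/2}$.*

*Proof.* For $i\ne j$, both $X_i$ and $V_i^{(j)}:=V_i-A_{ij}Z_j$ are $\mathcal F_j$-measurable.

(a) By (2.1), $Z_j-T_j$ is orthogonal to $\tanh(\beta V_i^{(j)})$, which is within $\beta|A_{ij}|$ of $T_i$. Since $E(Z_j-T_j)^2\le1$, the first bound follows. As $Z_j-T_j$ is also orthogonal to $Z_i$, we get $|E(Z_i-T_i)(Z_j-T_j)|\le\beta|A_{ij}|$. So the covariance matrix of the centered vector $Z-T$ has bounded absolute row sums, and hence bounded operator norm.

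(b) Put $G_i=g(X_i,V_i)$ and $\delta_i^2=E(|V_i|-m)^2\le4$. Then $E_\theta[G_j\mid\mathcal F_j]=0$. Also $\|G_j\|\lesssim K_j\big||V_j|-m\big|$, so $E_\theta\|G_j\|^2\lesssim\delta_j^2$. For $i\ne j$, Cauchy–Schwarz gives
$$
|E_\theta G_i^\top G_j|=\big|E_\theta\big(G_i-g(X_i,V_i^{(j)})\big)^\top G_j\big|\lesssim|A_{ij}|\,\delta_j.
$$
Summing, $E_\theta\|\sum_iG_i\|^2\lesssim\sum_j\delta_j\le(n\sum_j\delta_j^2)^{1/2}$. ∎

The second lemma lets us estimate each score $S_n(\theta)$ under its own law $P_\theta$.

**Lemma 4.2 (From scores to efficiency).** *Let $Q$ be arbitrary, let $J\succ0$, and let $\Psi_n(\theta)$ be a function of $X$ that is continuous in $\theta$. Suppose that for every $\kappa$,*
$$
\sup_{\theta\in\mathcal B_n}E_\theta\|S_n(\theta)-\Psi_n(\theta)\|\to0, \tag{4.1}
$$
$$
\sup_{\theta\in\mathcal B_n}\big\|\Psi_n(\theta)-\Psi_n(\theta_0)+J\sqrt n(\theta-\theta_0)\big\|=o_p(1). \tag{4.2}
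$$
*Then the model is LAN with central sequence $\Psi_n(\theta_0)$ and information $J$. Any estimator with $\sqrt n(\hat\theta-\theta_0)=J^{-1}\Psi_n(\theta_0)+o_p(1)$ is efficient.*

*Proof.* Fix $h$. For $t\in[0,1]$, put $\theta^t=\theta_0+th/\sqrt n$ and $L_t=p_{\theta^t}(X)/p_{\theta_0}(X)$. By (1.1), $\xi:=n^{-1/2}\sum_i(Y_i-\theta_0)$ is standard normal under $P_{\theta_0}$, and
$$
L_t=E_{\theta_0}\big[e^{th^\top\xi-t^2\|h\|^2/2}\,\big|\,X\big].
$$
Jensen's inequality gives
$$
E_{\theta_0}L_1^2\le e^{\|h\|^2},\qquad\sup_{t\in[0,1]}L_t^{-1}\le\exp\big(E_{\theta_0}[\,|h^\top\xi|\mid X]+\|h\|^2/2\big)=O_p(1). \tag{4.3}
$$
By (4.1), $\int_0^1L_t\|S_n(\theta^t)-\Psi_n(\theta^t)\|\,dt$ has $P_{\theta_0}$-expectation tending to zero. The second bound in (4.3) then yields
$$
\int_0^1\|S_n(\theta^t)-\Psi_n(\theta^t)\|\,dt=o_p(1). \tag{4.4}
$$
Together with (4.2), this shows
$$
\log L_1=\int_0^1h^\top S_n(\theta^t)\,dt=h^\top\Psi_n(\theta_0)-\tfrac12h^\top Jh+o_p(1).
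$$

The sequence $\Psi_n(\theta_0)=E_{\theta_0}[\xi\mid X]+o_p(1)$ is tight. Let $\Delta$ be a subsequential limit in law. Since $L_1$ has mean one and is bounded in $L^2$,
$$
E\exp\big(h^\top\Delta-\tfrac12h^\top Jh\big)=1\quad\text{for every }h.
$$
Thus $\Delta\sim N_d(0,J)$, which proves LAN.

Finally, $\sqrt n(\hat\theta-\theta_0)$ and $\log L_1$ are jointly asymptotically normal with covariance $h$. By Le Cam's third lemma [17, Example 6.7], passing to $P_{\theta_n}$ shifts the limit of $\sqrt n(\hat\theta-\theta_0)$ by this covariance. This is efficiency. ∎

### 4.1. Proof of Theorem 2.1

Both $\log\cosh(\theta^\top x)$ and $x\tanh(\theta^\top x)$ are even in $x$. So we may replace $X_i$ by the i.i.d. vectors $Y_i$ in $N_n$ and $\Delta_n$. Evenness also lets us compute means with balanced labels. For every $u$,
$$
E_\theta[Y_1\tanh(\theta^\top Y_1)]=E_{u,\theta}[X_0\tanh(\theta^\top X_0)]=E_{0,\theta}[X_0Z_0]=\theta. \tag{4.5}
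$$
Since $\tanh^2=1-\operatorname{sech}^2$, it follows that $I_0=\operatorname{Var}(Y_1\tanh(\theta_0^\top Y_1))$. This matrix is positive definite, because $a^\top y\tanh(\theta_0^\top y)$ is continuous and nonconstant for $a\ne0$. The central limit theorem gives $\Delta_n\xrightarrow{d}N_d(0,I_0)$.

The rest is standard M-estimation. On compact sets, the derivatives of $N_n$ up to order three are $\lesssim n^{-1}\sum_iK_i^3=O_p(1)$. Hence $N_n$ and $\nabla^2N_n$ converge in probability, locally uniformly, to $N_\infty:=E_{\theta_0}N_n$ and $\nabla^2N_\infty$.

The difference $N_\infty(\theta)-N_\infty(\theta_0)$ is the Kullback–Leibler divergence between two balanced mixtures, so the minimizers of $N_\infty$ are $\pm\theta_0$. The first order condition gives $\|\hat\theta^{\rm iid}\|\le\bar K=O_p(1)$, and consistency follows. Taylor's formula now reads
$$
0=\sqrt n\,\nabla N_n(\hat\theta^{\rm iid})=-\Delta_n+(I_0+o_p(1))\sqrt n(\hat\theta^{\rm iid}-\theta_0),
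$$
which proves the theorem. ∎

### 4.2. Proof of Theorem 2.2

**Step 1: The local fields are small.** Write $V=AT+A(Z-T)$. Since $\|A\|\le1+o(1)$ and $\|T\|^2\le n$, Lemma 4.1(a) gives $E\|V\|^2\le E\|T\|^2+o(n)$. For $\beta\le1$ and $|v|\le2$, we have $v^2-\tanh^2(\beta v)\gtrsim v^4$. Hence $\sum_iEV_i^4=o(n)$, and so $E\|V\|^2=o(n)$.

**Step 2: The score.** Take $\Psi_n=-\sqrt n\,\nabla N_n$, so that $\Psi_n(\theta_0)=\Delta_n$. The convergence of $\nabla^2N_n$ gives (4.2) with $J=I_0$. By (2.1),
$$
S_n(\theta)-\Psi_n(\theta)=\frac1{\sqrt n}E_\theta\Big[\sum_ig(X_i,V_i)\,\Big|\,X\Big],\qquad g(x,u):=x\big(\tau_\theta(x,u)-\tau_\theta(x,0)\big).
$$
By (4.5),
$$
E_{u,\theta}\,g(X_0,u)=E_{u,\theta}[X_0Z_0]-\theta=0.
$$
So Lemma 4.1(b) applies with $m=0$. With Jensen's inequality it gives, uniformly on $\mathcal B_n$,
$$
E_\theta\|S_n(\theta)-\Psi_n(\theta)\|^2\lesssim(E\|V\|^2/n)^{1/2}\to0.
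$$
Lemma 4.2 and Theorem 2.1 finish the proof. ∎

**Remark 4.1.** Theorem 2.4 and Corollary 2.5 of [15] are phrased for any Ising law satisfying $\sup_\theta\|S_n(\theta)-\Psi_n(\theta)\|=o_p(1)$. That formulation follows as well. This hypothesis gives (4.4) and $\Psi_n(\theta_0)=S_n(\theta_0)+o_p(1)$, which were our only uses of (4.1).

## Appendix A. Proof of results in Section 2.2.3

Throughout, $\beta>1$ and Assumption 2.1 holds. Strict concavity of $\tanh$ on $[0,\infty)$ gives $\rho:=\beta(1-m^2)<1$.

### A.1. Concentration of the local fields

The following lemma replaces Step 1 above. It concerns the labels alone.

**Lemma A.1.** *Let $\sigma:=\operatorname{sign}\bar T$. Then:*

*(a) $E\|V-\sigma m\mathbf 1\|^2+nE(\bar Z-\sigma m)^2=o(\sqrt n)$;*

*(b) $E|\sum_i(V_i-Z_i)|=o(\sqrt n)$;*

*(c) $\bar Z-\sigma m=O_p(n^{-1/2})$.*

*Proof.* Let $H(x)$ be the entropy of a $\pm1$ variable with mean $x$. Put
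$$
\phi(x):=\tfrac\beta2x^2+H(x),\qquad F(t):=\tfrac\beta2t^\top At+\sum_iH(t_i),\qquad\mathcal V:=E\|V-\sigma m\mathbf 1\|^2.
$$
We show that $F$ falls off quadratically away from $\pm m\mathbf 1$, and that $T$ nearly maximizes $F$.

**Step 1: Stability.** We claim that for some $c,C>0$ independent of $n$, and all $t\in[-1,1]^n$,
$$
c\,\|t-\operatorname{sign}(\bar t)\,m\mathbf 1\|^2\le F(m\mathbf 1)-F(t)+C\|r\|^2. \tag{A.1}
$$
In this proof, constants may also depend on the spectral gap. By symmetry assume $\bar t\ge0$, and let $w=t-m\mathbf 1$. Expanding,
$$
F(m\mathbf 1)-F(t)=\sum_i\big(\phi(m)-\phi(t_i)\big)+\tfrac\beta2w^\top(\mathrm I_n-A)w-\beta m\,r^\top w.
$$
Since $\phi'(x)=\beta x-\operatorname{artanh}x$, the only maximizers of $\phi$ are $\pm m$, and $\phi''(m)<0$ because $\rho<1$. So the first term is $\gtrsim\||t|-m\mathbf 1\|^2$, where $|t|$ is taken coordinatewise.

For the second term, let $\Pi=\mathrm I_n-\mathbf 1\mathbf 1^\top/n$ and $B=\mathbf 1\mathbf 1^\top/n+\Pi A\Pi$. The matrix $A-B=(r\mathbf 1^\top+\mathbf 1r^\top\Pi)/n$ has norm $o(1)$, so $\lambda_2(B)\le1-\delta$ for a fixed $\delta>0$. As $B\mathbf 1=\mathbf 1$, this gives
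$$
w^\top(\mathrm I_n-A)w\ge\delta\|t-\bar t\mathbf 1\|^2-o(1)\|w\|^2.
$$
Since $\bar t\ge0$, the triangle inequality gives $\|w\|\le2\|t-\bar t\mathbf 1\|+\||t|-m\mathbf 1\|$. The first two terms together are therefore $\gtrsim\|w\|^2$. Young's inequality for $r^\top w$ proves (A.1).

**Step 2: Entropy.** Let $\Lambda(v)=\log(2\cosh\beta v)$, and write $\mathrm{Ent}$ for Shannon entropy. Entropy is at most cross-entropy, so
$$
\mathrm{Ent}(Z_i\mid\mathcal G)\le E[\Lambda(v)-\beta vZ_i]
$$
for every $\mathcal G$-measurable $v$. Since $H(T_i)=\Lambda(V_i)-\beta V_iT_i$ and $\Lambda''\le\beta^2$, Taylor's formula at $V_i$ gives
$$
\Lambda(v)-\beta vZ_i\le H(T_i)+\beta v(T_i-Z_i)+\tfrac{\beta^2}2(v-V_i)^2. \tag{A.2}
$$

Let $\varepsilon:=\|A\|_F/n^{1/4}\to0$. Form a set $\mathcal R$ by including each site with probability $\varepsilon$, independently of everything else. For each value of $\mathcal R$,
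$$
\mathrm{Ent}(Z)\le\log2+\sum_{i\in\mathcal R}\mathrm{Ent}(Z_i\mid\sigma)+\sum_{i\notin\mathcal R}\mathrm{Ent}(Z_i\mid Z_{\mathcal R}).
$$
Apply (A.2) with the following choices of $v$, and average over $\mathcal R$.

- For $i\in\mathcal R$, take $v=\sigma m$. By Lemma 4.1(a), the middle terms contribute at most $\varepsilon\beta E|\sum_i(T_i-Z_i)|\lesssim\varepsilon\sqrt n$. The last terms contribute $\frac{\beta^2}2\varepsilon\mathcal V$.
- For $i\notin\mathcal R$, take $v=\varepsilon^{-1}\sum_{j\in\mathcal R}A_{ij}Z_j$. The middle terms have mean zero by (2.1). Given $Z$, this $v$ has mean $V_i$ and variance at most $\varepsilon^{-1}\sum_jA_{ij}^2$. So the last terms contribute $\lesssim\|A\|_F^2/\varepsilon=\varepsilon\sqrt n$.

Consequently,
$$
\mathrm{Ent}(Z)\le\sum_iEH(T_i)+\tfrac{\beta^2}2\varepsilon\mathcal V+o(\sqrt n).
$$

**Step 3: Conclusion.** By (2.1) and Lemma 4.1(a),
$$
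EZ^\top AZ=ET^\top AZ\le ET^\top AT+\beta\|A\|_F^2.
$$
The divergence of the product law with mean $m\mathbf 1$ from $Q$ equals $\log\mathcal Z-F(m\mathbf 1)$, and it is nonnegative. Hence
$$
F(m\mathbf 1)\le\log\mathcal Z=\tfrac\beta2EZ^\top AZ+\mathrm{Ent}(Z)\le EF(T)+\tfrac{\beta^2}2\varepsilon\mathcal V+o(\sqrt n). \tag{A.3}
$$
Now put $w=T-\sigma m\mathbf 1$. By (A.1), $E\|w\|^2\lesssim\varepsilon\mathcal V+o(\sqrt n)$. On the other hand,
$$
V-\sigma m\mathbf 1=Aw+A(Z-T)+\sigma mr,
$$
so $\mathcal V\lesssim E\|w\|^2+o(\sqrt n)$. As $\varepsilon\to0$, both $\mathcal V$ and $E\|w\|^2$ are $o(\sqrt n)$. Since $\bar Z-\sigma m=(\bar Z-\bar T)+\bar w$, Lemma 4.1(a) completes the proof of (a).

For (b), write
$$
\sum_i(V_i-Z_i)=r^\top Z=r^\top(Z-T)+r^\top w+\sigma m\,r^\top\mathbf 1.
$$
Its $L^1$ norm is $\lesssim\|r\|+\|r\|(E\|w\|^2)^{1/2}+|r^\top\mathbf 1|=o(\sqrt n)$.

For (c), sum the expansion $T_i-\sigma m=\rho(V_i-\sigma m)+O((V_i-\sigma m)^2)$ over $i$. By (a) and (b),
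$$
(1-\rho)\sum_i(Z_i-\sigma m)=\sum_i(Z_i-T_i)+o_p(\sqrt n)=O_p(\sqrt n).\qquad∎
$$

The sign $\sigma$ can be read from the observations. Put $\hat\sigma:=\operatorname{sign}(\theta_0^\top\bar X)$. Under $P_\theta$ with $\theta\in\mathcal B_n$, the variable $y:=\theta_0^\top\bar X/\theta_0^\top\theta$ has sign $\hat\sigma$ and satisfies $E_\theta(y-\bar Z)^2\lesssim1/n$. If $\hat\sigma\ne\sigma$, then $|y-\sigma m|\ge m$. Lemma A.1(a) and Chebyshev's inequality give
$$
\sup_{\theta\in\mathcal B_n}P_\theta(\hat\sigma\ne\sigma)=o(n^{-1/2}). \tag{A.4}
$$

### A.2. Proof of Theorem 2.3(a)

The expectation in the definition of $\Gamma$ is $E_{m,\theta_0}\operatorname{Var}(WZ_0\mid X_0)$. This is the smallest mean squared error matrix for predicting $WZ_0$ from $X_0$.

Compare it with the predictor $(\beta m,\ X_0\tanh(\theta_0^\top X_0))$. With $Y_0=Z_0X_0$, its error has the independent blocks $\beta(Z_0-m)$ and $Y_0(1-\tanh(\theta_0^\top Y_0))$. The first is centered with variance $\beta\rho$. The second has second moment $\mathrm I_d-I_0$: we may compute it with balanced labels, where $X_0\tanh(\theta_0^\top X_0)$ is the conditional mean of $Y_0$. Hence
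$$
\Gamma\succeq\operatorname{diag}\big(\beta(1-\rho),I_0\big)\succ0.
$$
In a direction $(0,a)$ with $a\ne0$, the first inequality is strict, because the two predictors differ almost surely. Thus $\Gamma\succ\operatorname{diag}(0,I_0)$. Minimizing the quadratic form of $\Gamma$ over its first coordinate gives $I_\beta\succ I_0$. ∎

### A.3. Proof of Theorem 2.3(b) and (c)

**Step 1: Expanding the estimator.** Let $\tilde M_n(u,\theta):=M_n(\hat\sigma u,\theta)$. This is the criterion computed from the data $\hat\sigma X_i$.

For $f$ of polynomial growth, conditionally on $Z$, the average of the $f(\sigma X_i)$ has variance $O(1/n)$ and mean
$$
\tfrac{1+\sigma\bar Z}2Ef(Y_1)+\tfrac{1-\sigma\bar Z}2Ef(-Y_1).
$$
So Lemma A.1(c) and (A.4) give
$$
\frac1n\sum_if(\hat\sigma X_i)=E_{m,\theta_0}f(X_0)+O_p(n^{-1/2}). \tag{A.5}
$$
As in Section 4.1, $\tilde M_n$ and its Hessian converge locally uniformly in probability to a function $M_\infty$ and its Hessian. If $q_{u,\theta}$ is the density of $X_0$ under $E_{u,\theta}$, then
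$$
\begin{aligned}
M_\infty(u,\theta)&=\tfrac12(\beta u^2+\|\theta\|^2)-E_{m,\theta_0}\log\cosh(\beta u+\theta^\top X_0)\\
&=\mathrm{KL}(q_{m,\theta_0}\,\|\,q_{u,\theta})+\big[\tfrac\beta2u^2-\log\cosh\beta u\big]+\text{const}.
\end{aligned}
$$
The bracket is minimized at $u=\pm m$. The divergence vanishes exactly at $\pm(m,\theta_0)$, as the first two moments show. These two points are therefore the minimizers of $M_\infty$.

As in Section 4.1, $(\hat\sigma\hat U,\hat\theta^{\rm MF})$ and $(\hat\sigma U_n,\theta_0)$ converge in probability to $(m,\theta_0)$. At that point $\nabla\tilde M_n=O_p(n^{-1/2})$ by (A.5), and $\nabla^2M_\infty=\Gamma\succ0$. Taylor's formula shows that both converge at rate $O_p(n^{-1/2})$.

Set $b:=-\beta\gamma_{12}/\gamma_{11}$ and
$$
\Psi_n(u,\theta):=-\sqrt n\begin{pmatrix}b/\beta&\mathrm I_d\end{pmatrix}\nabla\tilde M_n(u,\theta)=\frac1{\sqrt n}\sum_i\big[(\hat\sigma X_i+b)\,\tau_\theta(\hat\sigma X_i,u)-\theta-bu\big].
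$$
The choice of $b$ gives $\begin{pmatrix}b/\beta&\mathrm I_d\end{pmatrix}\Gamma=\begin{pmatrix}0&I_\beta\end{pmatrix}$. Hence, uniformly for $|u-m|\le\kappa/\sqrt n$ and $\theta\in\mathcal B_n$,
$$
\Psi_n(u,\theta)=\Psi_n(m,\theta_0)-I_\beta\sqrt n(\theta-\theta_0)+o_p(1). \tag{A.6}
$$
The first order conditions give $\Psi_n(\hat\sigma\hat U,\hat\theta^{\rm MF})=0$ and $\Psi_n(\hat\sigma U_n,\theta_0)=\tilde\Delta_n$. Substituting into (A.6),
$$
\sqrt n(\hat\theta^{\rm MF}-\theta_0)=I_\beta^{-1}\Psi_n(m,\theta_0)+o_p(1),\qquad\tilde\Delta_n=\Psi_n(m,\theta_0)+o_p(1).
$$
Also, (A.6) contains (4.2) for $\Psi_n(m,\cdot)$ with $J=I_\beta$. By Lemma 4.2, parts (b) and (c) follow once we check (4.1).

**Step 2: The score.** All bounds below are uniform in $\theta\in\mathcal B_n$. The flip $X\mapsto-X$ preserves the law of $X$, leaves $S_n$ and $\Psi_n$ unchanged, and reverses $\hat\sigma$, almost surely. So it suffices to work on $\{\hat\sigma=1\}$. There, (2.1) gives
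$$
\sqrt n\big(S_n(\theta)-\Psi_n(m,\theta)\big)=E_\theta\Big[\sum_iD(X_i,V_i)+b\sum_i(V_i-Z_i)\,\Big|\,X\Big],
$$
where
$$
D(x,u):=(x+b)\big(\tau_\theta(x,u)-\tau_\theta(x,m)\big)-b(u-m).
$$
The second sum is negligible by Lemma A.1(b). We may also replace the event $\{\hat\sigma=1\}$ by $\{\sigma=1\}$. Indeed, $\|D(X_i,V_i)\|\lesssim K_i$, and with $\pi=P_\theta(\hat\sigma\ne\sigma)$, (A.4) gives
$$
E_\theta\Big[1_{\hat\sigma\ne\sigma}\sum_iK_i\Big]\le\pi n\,E_\theta K_1+(\pi n\operatorname{Var}_\theta K_1)^{1/2}=o(\sqrt n).
$$
It remains to prove
$$
E_\theta\Big[1_{\sigma=1}\Big\|\sum_iD(X_i,V_i)\Big\|\Big]=o(\sqrt n). \tag{A.7}
$$

The function $\mu(u,\theta):=E_{u,\theta}D(X_0,u)$ is smooth and vanishes whenever $u=m$. Since $D(\cdot,m)=0$,
$$
\partial_u\mu(m,\theta_0)=\beta E_{m,\theta_0}\big[(X_0+b)\operatorname{sech}^2(\beta m+\theta_0^\top X_0)\big]-b=-\gamma_{12}-\frac{\gamma_{11}}\beta b=0.
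$$
Thus $\mu$ and all its first derivatives vanish at $(m,\theta_0)$. It follows that $\|\mu(u,\theta)\|\lesssim(u-m)^2+1/n$ for $|u|\le2$ and $\theta\in\mathcal B_n$.

Now center $D$, and multiply by a factor that vanishes at $-m$:
$$
g(x,u):=\frac{u+m}{2m}\big(D(x,u)-\mu(u,\theta)\big).
$$
This function satisfies the hypotheses of Lemma 4.1(b). By Lemma A.1(a), $E_\theta\|\sum_ig(X_i,V_i)\|^2=o(n)$.

Finally, $D-g=\mu+\frac{m-u}{2m}(D-\mu)$ has norm $\lesssim(1+\|x\|)(u-m)^2+1/n$. Since the $K_i$ are independent of $Z$,
$$
E_\theta\Big[1_{\sigma=1}\sum_i\|(D-g)(X_i,V_i)\|\Big]\lesssim E\|V-\sigma m\mathbf 1\|^2+1=o(\sqrt n).
$$
This proves (A.7). ∎

### A.4. Proof of Theorem 2.3(d)

We work under $P_{\theta_0}$. For Curie–Weiss labels $V_i=\bar Z-Z_i/n$, so Lemma 4.1(a) gives $E(\bar Z-\tanh\beta\bar Z)^2\lesssim1/n$. For $m/2\le|x|\le1$, we have $|x-\tanh\beta x|\gtrsim\big||x|-m\big|$.

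At most $e^{nH(x)}$ configurations have mean $x$. Together with $\log\mathcal Z\ge F(m\mathbf 1)$ from (A.3), this gives $Q(\bar Z=x)\le e^{n(\phi(x)-\phi(m))}$. So the event $|\bar Z|<m/2$ has exponentially small probability, and $E(|\bar Z|-m)^2\lesssim1/n$.

With $y$ as defined before (A.4), we have $|\bar Z-\hat\sigma m|\le2|\bar Z-y|+\big||\bar Z|-m\big|$. Since $U_n$ is a function of $X$ and $U_n-\hat\sigma m=O_p(n^{-1/2})$, we obtain
$$
\eta:=\frac1n+E[(\bar Z-U_n)^2\mid X]=O_p(1/n).
$$
Put $t_i=\tau_{\theta_0}(X_i,U_n)$ and $e_n=E[\bar Z-U_n\mid X]$. Expanding (2.1) at $U_n$ gives, uniformly in $i$,
$$
E[Z_i\mid X]=t_i+\beta(1-t_i^2)\,e_n+O(\eta).
$$
Average over $i$ and use the first order condition $\bar t=U_n$. This yields
$$
\Big(1-\frac\beta n\sum_i(1-t_i^2)\Big)e_n=O(\eta).
$$
The factor in parentheses equals $\beta^{-1}\partial_u^2M_n(U_n,\theta_0)$, which converges in probability to $\gamma_{11}/\beta>0$. Hence $e_n=O_p(1/n)$, and $\max_i|E[Z_i\mid X]-t_i|=O_p(1/n)$. Multiplying by $X_i$ and summing proves the claim. ∎
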